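\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\alp}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}

\title[Amoebas and Nonnegative Polynomials via Trinomials]{Amoebas and Nonnegative Polynomials Supported on Circuits: A Short Proof via Trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iliman and de Wolff showed that a single invariant, the circuit number, decides both whether a polynomial supported on a circuit is nonnegative and whether its amoeba is solid. We give a short, self-contained proof of their theorem.

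The statement about amoebas is reduced to the winding number of a univariate trinomial. The argument is the same in every dimension $n \geq 2$. It needs no prior results from amoeba theory or tropical geometry, and its deepest tool is the argument principle.
\end{abstract}

\maketitle

\section{Introduction}

For polynomials with few terms, questions that are hard in general can have explicit answers. This paper concerns two such questions, nonnegativity and the topology of the amoeba, for polynomials \emph{supported on a circuit}. Let $\Delta \subset \R^n$ be an $n$-simplex with vertices $\alp(0),\ldots,\alp(n) \in (2\N)^n$, and let $y$ be a lattice point in its interior. Following Iliman and de Wolff \cite{IdW}, we write $P_\Delta^y$ for the set of polynomials
\begin{equation}
 f \ = \ \sum_{j=0}^n b_j \bx^{\alp(j)} + c\,\bx^y, \qquad b_j \in \R_{>0}, \quad c \in \R^*.
\end{equation}
If $\lam_0,\ldots,\lam_n \in (0,1)$ are the barycentric coordinates of $y$ in $\Delta$, then the \emph{circuit number} of $f$ is
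\begin{equation}
 \Theta_f \ = \ \prod_{j=0}^n \left(\frac{b_j}{\lam_j}\right)^{\lam_j}.
\end{equation}
The \emph{amoeba} $\cA(f) \subset \R^n$, a notion from \cite{GKZ}, consists of the points $\Log|\mathbf{z}| = (\log|z_1|,\ldots,\log|z_n|)$, where $\mathbf{z}$ runs through the zeros of $f$ in $(\C^*)^n$. It is \emph{solid} if every component of its complement is unbounded. If $c>0$ and $y \in (2\N)^n$, then $f$ is called a \emph{sum of monomial squares}.

Our aim is a simple proof of the main theorem of \cite{IdW}. Its first two parts are proved as Theorem \ref{Thm:Nonnegative} and its third part as Corollary \ref{Cor:Solid}.

\begin{thm}[{Iliman, de Wolff \cite[Theorem 1.1]{IdW}}]
\label{Thm:Main}
Let $f \in P_\Delta^y$. Put $\kappa = |c|$ if $y \notin (2\N)^n$, and $\kappa = -c$ if $y \in (2\N)^n$.
\begin{enumerate}
 \item $f$ is nonnegative on $\R^n$ if and only if $\kappa \leq \Theta_f$.
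 \item $f$ is a boundary point of the cone of nonnegative polynomials if and only if $\kappa = \Theta_f$. Then $f$ has at most $2^n$ zeros in $(\R^*)^n$, and they agree up to the signs of their entries. If $\alp(0) = 0$, then there are no other real zeros.
 \item Suppose that $n \geq 2$ and that $f$ is not a sum of monomial squares. Then $f$ is nonnegative if and only if $\cA(f)$ is solid.
\end{enumerate}
\end{thm}

Part (2) follows the conventions of \cite[Section 3]{IdW}. The boundary is taken among polynomials with the given support. The normalization $\alp(0) = 0$ is a standing assumption there. We spell it out because multiplying $f$ by $x_1^2$ creates a hyperplane of zeros.

Parts (1) and (2) extend results of Reznick \cite{Reznick} and of Fidalgo and Kovacec \cite{FK}. It is well known that they follow from the inequality of arithmetic and geometric means; see \cite{CS,DNT,HTdW} for this point of view. We include that argument for completeness only.

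The difficulty lies in Part (3), namely in showing that nonnegativity excludes bounded components. The only earlier proof known to us is the one in \cite[Section 4]{IdW}. It first quotes a structure theorem \cite[Theorem 4.1]{IdW}, which rests on a deformation retraction of the amoeba onto a tropical hypersurface due to Rullg{\aa}rd \cite{Rullgard}, and on work of Purbhoo \cite{Purbhoo} and of Theobald and de Wolff \cite{TdW:Genus}. It then passes to a standard form and produces zeros of $f$ with the help of four lemmas. These involve a piecewise construction of a path on a torus and, for $n \in \{2,3\}$, a homotopy of hypotrochoids.

We replace both stages by one construction. At a point outside the amoeba, sort the $n+2$ terms of $f$ by their norms and set aside the largest and the smallest one. The other $n$ exponents span a hyperplane, and in the direction normal to it $f$ is a \emph{trinomial}. Relative to the largest term, this trinomial has winding number zero. If the largest term belongs to a vertex, then this yields a ray outside the amoeba. If it belongs to $y$, then the values of the trinomial at $1$ and $-1$ show that $f$ takes a negative value.

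Several ingredients have predecessors. Counting zeros of univariate restrictions, and the invariance of this count along a fiber, underlie the order map of Forsberg, Passare and Tsikh \cite{FPT}. Choosing arguments so that the smaller terms partly cancel along a circle is, as we recall it, the idea behind Rullg{\aa}rd's theorem on polynomials with at most $2n$ terms (see \cite{Rullgard}, and \cite[Lemma 2.1]{TdW:Genus} for the statement), and we claim no credit for it. The easy direction of Theorem \ref{Thm:Component} uses the lopsidedness condition of \cite{Purbhoo}, as in \cite{TdW:Genus}. Lemma \ref{Lem:Trinomial} is closely related to Bohl's count of the roots of a trinomial in a disc \cite{Bohl}, see also \cite{TdW:Trinomials}. Our contribution is the observation that one trinomial, chosen as above, settles both cases, so that no zeros of $f$ have to be constructed.

The paper has the following structure. Section \ref{Sec:Preliminaries} fixes notation and lists the facts about winding numbers that we use. Section \ref{Sec:Nonnegative} treats nonnegativity, Section \ref{Sec:Amoebas} treats amoebas, and Section \ref{Sec:Outlook} comments on complex coefficients.

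\section{Preliminaries}
\label{Sec:Preliminaries}

\subsection{Circuits and Amoebas}
\label{SubSec:Circuits}
Give the vertex $\alp(j)$ the \emph{weight} $\lam_j$ and the point $y$ the weight $-1$. The weights add up to zero, and the weighted sum of the $n+2$ points vanishes. Since the vertices are affinely independent, this is the only affine dependency up to scaling. No weight is zero, so any $n+1$ of the points are affinely independent.

For $\bu \in \C^n$ let $e^{\bu} = (e^{u_1},\ldots,e^{u_n})$. We call $\bw + i\R^n$ the \emph{fiber} over $\bw \in \R^n$. Thus $\bw \in \cA(f)$ if and only if $f(e^{\bu}) = 0$ for some $\bu$ in this fiber. Each term of $f(e^{\bu})$ has constant norm on the fiber.

\subsection{Winding Numbers}
Let $p \in \C[\zeta^{\pm 1}]$ have no zero on the unit circle $S^1$. Its \emph{winding number} $W(p)$ is the change of $\arg p$ along $S^1$, divided by $2\pi$. We use three standard facts.
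\begin{enumerate}
 \item[(W1)] $W(p)$ stays constant if the coefficients of $p$ vary continuously and no zero on $S^1$ occurs.
 \item[(W2)] If $a \in \C^*$ and $|p(\zeta) - a\zeta^k| \leq |a|$ on $S^1$, then $W(p) = k$.
 \item[(W3)] If $p$ is a polynomial, then $W(p)$ is the number of its zeros in the open unit disc.
\end{enumerate}
The weak inequality suffices in (W2), because the values of $p(\zeta)/(a\zeta^k)$ are nonzero and have distance at most $1$ from $1$, so they lie in the open right half plane.

\section{Nonnegativity of Polynomials Supported on a Circuit}
\label{Sec:Nonnegative}

In this section we prove the first two parts of Theorem \ref{Thm:Main}. For $f \in P_\Delta^y$ and $\bw \in \R^n$ let
\[
 g(\bw) \ = \ \sum_{j=0}^n b_j e^{\langle \bw, \alp(j) - y\rangle}.
\]
Since the $\alp(j)$ are even,
\begin{equation}
\label{Equ:Factor}
 f(\bx) \ = \ |\bx^y| \cdot \bigl(g(\Log|\bx|) + c \sgn(\bx^y)\bigr) \quad \text{for all } \bx \in (\R^*)^n.
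\end{equation}

\begin{lemma}
\label{Lem:AMGM}
The function $g$ has minimum $\Theta_f$, attained at exactly one point $\bw^*$. Its sublevel sets are bounded.
\end{lemma}

\begin{proof}
Put $\ell_j = \langle \bw, \alp(j) - y\rangle$ and $q_j = b_j e^{\ell_j}/\lam_j$. As $\sum_j \lam_j \ell_j = 0$, the weighted inequality of arithmetic and geometric means gives
\[
 g(\bw) \ = \ \sum_{j=0}^n \lam_j q_j \ \geq \ \prod_{j=0}^n q_j^{\lam_j} \ = \ \Theta_f,
\]
with equality if and only if $q_0 = \cdots = q_n$. This condition prescribes $\langle \bw, \alp(j) - \alp(0)\rangle$ for $1 \leq j \leq n$, so it has exactly one solution.

On a sublevel set all $\ell_j$ are bounded above. By $\sum_j \lam_j\ell_j = 0$ they are also bounded below. The vectors $\alp(j) - y$ span $\R^n$, so $\bw$ is bounded.
\end{proof}

\begin{thm}
\label{Thm:Nonnegative}
Parts (1) and (2) of Theorem \ref{Thm:Main} hold.
\end{thm}

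\begin{proof}
The signs of the entries of $\bx$ can be chosen independently of $\Log|\bx|$, and the least value of $c\sgn(\bx^y)$ is $-\kappa$. Hence the second factor in \eqref{Equ:Factor} has minimum $\Theta_f - \kappa$. Since $(\R^*)^n$ is dense in $\R^n$, Part (1) follows.

The number $\Theta_f - \kappa$ depends continuously on the coefficients, so $f$ is not a boundary point if this number is nonzero. Let $\kappa = \Theta_f$. Then $f$ is nonnegative and ceases to be so when $c$ is replaced by $(1+\varepsilon)c$ with $\varepsilon > 0$. So $f$ is a boundary point. By \eqref{Equ:Factor} and Lemma \ref{Lem:AMGM}, every zero in $(\R^*)^n$ has the form $(\pm e^{w_1^*},\ldots,\pm e^{w_n^*})$. Finally, all entries of the interior point $y$ are positive. So if $\alp(0) = 0$, then $f \geq b_0 > 0$ on the coordinate hyperplanes.
\end{proof}

\section{Amoebas of Polynomials Supported on a Circuit}
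\label{Sec:Amoebas}

In this section we determine the bounded part of the complement of the amoeba.

\begin{thm}
\label{Thm:Component}
Let $n \geq 2$ and $f \in P_\Delta^y$ with $c < 0$. A point $\bw \in \R^n$ lies in a bounded component of $\R^n \setminus \cA(f)$ if and only if $f(e^{\bw}) < 0$.
\end{thm}

\begin{cor}
\label{Cor:Solid}
Part (3) of Theorem \ref{Thm:Main} holds.
\end{cor}

\begin{proof}
If $c > 0$, then some entry $y_l$ is odd, because $f$ is not a sum of monomial squares. The substitution $x_l \mapsto -x_l$ replaces $c$ by $-c$ and affects neither nonnegativity nor the amoeba. So we may assume $c<0$. Then, by \eqref{Equ:Factor}, $f$ is nonnegative if and only if $f(e^{\bw}) \geq 0$ for all $\bw \in \R^n$. By Theorem \ref{Thm:Component}, this means that $\cA(f)$ is solid.
\end{proof}

The proof of Theorem \ref{Thm:Component} uses two elementary lemmas.

\begin{lemma}
\label{Lem:Chords}
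Let $n \geq 2$ and $r_1 \geq \cdots \geq r_n > 0$. There are $v_1,\ldots,v_n \in \C$ with $|v_k| = r_k$ and $|v_1 + \cdots + v_n| = r_1 - r_n$.
\end{lemma}

\begin{proof}
Let $v_1$ lead from the origin to the circle of radius $r_1$ around it. Continue along chords $v_2,\ldots,v_{n-1}$ of this circle, which exist since $r_k \leq r_1$. Let the last step $v_n$ point towards the origin.
\end{proof}

\begin{lemma}
\label{Lem:Trinomial}
Let $p = -A + B\zeta^s + C\zeta^t$ with $A,B,C > 0$ and nonzero coprime integers $s,t$. If $p$ has no zero on $S^1$ and $W(p) = 0$, then $p(1) < 0$.
\end{lemma}

\begin{proof}
One of the exponents, say $t$, is odd. We have $B < A + C$, since otherwise $W(p) = s \neq 0$ by (W2). Hence $p(-1) \leq -A + B - C < 0$. As $p(\overline{\zeta}) = \overline{p(\zeta)}$, the upper and the lower half of $S^1$ contribute equally to $W(p) = 0$. So the total change of $\arg p$ from $1$ to $-1$ is zero, and $p(1)$ is negative too.
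\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Component}]
The set $E = \{\bw : f(e^{\bw}) < 0\} = \{\bw : g(\bw) < |c|\}$ is open, and it is bounded by Lemma \ref{Lem:AMGM}. Over a point of $E$, the norm of the term with exponent $y$ exceeds the sum of the other norms, so $E$ is disjoint from $\cA(f)$. Boundary points of $E$ satisfy $f(e^{\bw}) = 0$ and thus belong to $\cA(f)$. Hence $E$ is a union of bounded components of the complement.

Now fix any $\bw \notin \cA(f)$. We show that its component is unbounded or that $\bw \in E$. Write
\[
 f(e^{\bu}) \ = \ m_0(\bu) + \cdots + m_{n+1}(\bu),
\]
where the terms are numbered so that their norms $r_k = |m_k(\bw)|$ satisfy $r_0 \geq \cdots \geq r_{n+1}$. Ties are broken arbitrarily. Let $\beta(k)$ be the exponent of $m_k$, and let $\mu_k$ be its weight from Section \ref{SubSec:Circuits}.

\medskip
\noindent\emph{The trinomial.}
The vectors $\beta(k) - \beta(0)$ with $1 \leq k \leq n$ form a basis of $\Q^n$, so some rational vector has scalar product $1$ with each of them. A suitable multiple $\bd \neq 0$ of it satisfies
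\[
 \langle \bd, \beta(k) - \beta(0)\rangle = s \quad (1 \leq k \leq n), \qquad \langle \bd, \beta(n+1) - \beta(0)\rangle = t
\]
with coprime integers $s > 0$ and $t$. For $\bu \in \bw + i\R^n$ and $\tau \in \C$ we obtain
\begin{equation}
\label{Equ:Restriction}
 f(e^{\bu + \tau\bd}) \ = \ e^{\tau\langle \bd,\beta(0)\rangle}\, p_{\bu}(e^{\tau}),
\end{equation}
where
\[
 p_{\bu}(\zeta) \ = \ m_0(\bu) + \bigl(m_1(\bu) + \cdots + m_n(\bu)\bigr)\zeta^s + m_{n+1}(\bu)\,\zeta^t.
\]
Pairing $\sum_k \mu_k(\beta(k) - \beta(0)) = 0$ with $\bd$ and using $\sum_k \mu_k = 0$ gives $-(\mu_0 + \mu_{n+1})s + \mu_{n+1}t = 0$, that is,
\begin{equation}
\label{Equ:Ratio}
 \frac{t}{s} \ = \ 1 + \frac{\mu_0}{\mu_{n+1}}.
\end{equation}

\medskip
\noindent\emph{Its winding number.}
Since $\bw \notin \cA(f)$, taking $\tau \in i\R$ in \eqref{Equ:Restriction} shows that no $p_{\bu}$ has a zero on $S^1$. By (W1), $W(p_{\bu})$ is the same for all $\bu$ in the fiber. The arguments of the quotients $m_k(\bu)/m_0(\bu)$, $1 \leq k \leq n$, can be prescribed freely on the fiber, because their exponents form a basis. So Lemma \ref{Lem:Chords} provides a point $\bu$ with $|m_1(\bu) + \cdots + m_n(\bu)| = r_1 - r_n$. For this point and all $\zeta \in S^1$,
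\[
 |p_{\bu}(\zeta) - m_0(\bu)| \ \leq \ r_1 - r_n + r_{n+1} \ \leq \ r_0 \ = \ |m_0(\bu)|.
\]
By (W2), $W(p_{\bu}) = 0$ for this $\bu$, and therefore for every $\bu \in \bw + i\R^n$.

\medskip
\noindent\emph{Case 1: $\beta(0)$ is a vertex.}
Here $0 < \mu_0 < 1$, while $\mu_{n+1}$ is positive or equals $-1$. So $t > 0$ by \eqref{Equ:Ratio}, and every $p_{\bu}$ is a polynomial. By (W3), it has no zero in the closed unit disc. Thus, for real $\tau \leq 0$, the expression \eqref{Equ:Restriction} is nonzero for all $\bu \in \bw + i\R^n$. The points $\bu + \tau\bd$ fill the fiber over $\bw + \tau\bd$. Hence the ray $\{\bw + \tau\bd : \tau \leq 0\}$ avoids $\cA(f)$, and the component of $\bw$ is unbounded.

\medskip
\noindent\emph{Case 2: $\beta(0) = y$.}
Here $\mu_0 = -1$ and $0 < \mu_{n+1} < 1$, so $t < 0$ by \eqref{Equ:Ratio}. At the real point $\bu = \bw$ the trinomial is
\[
 p_{\bw}(\zeta) \ = \ -r_0 + (r_1 + \cdots + r_n)\zeta^s + r_{n+1}\zeta^t.
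\]
Lemma \ref{Lem:Trinomial} yields $f(e^{\bw}) = p_{\bw}(1) < 0$, so $\bw \in E$.
\end{proof}

This completes the proof of Theorem \ref{Thm:Main}. We add three remarks.

\begin{enumerate}
 \item The proof identifies all components. The set $E$ is convex because $g$ is, so there is at most one bounded component. Likewise, the set $U_j$ where the norm of the term with exponent $\alp(j)$ exceeds the sum of the other norms is convex, unbounded and disjoint from $\cA(f)$. Since $s,t>0$, the ray in Case 1 enters one of the $U_j$. So the unbounded components are exactly those belonging to the vertices. In particular, Theorem \ref{Thm:Main} also holds if ``solid'' is taken to mean that only the components belonging to vertices occur.

 \item Case 2 recovers \cite[Theorem 4.2]{IdW} for $n \geq 2$: if $c<0$ and the norm of the inner term at $\bw$ lies between the maximum and the sum of the other norms, then $\bw \in \cA(f)$.

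 \item The hypothesis $n \geq 2$ enters only through Lemma \ref{Lem:Chords}, and it is needed. The polynomial $1 - x + x^4$ is nonnegative. If its roots had a common norm, then this norm would be $1$ and the coefficient sequence would be symmetric up to sign. So its amoeba is a finite set of at least two points, which is not solid.
\end{enumerate}

\section{Outlook}
\label{Sec:Outlook}

The construction of the trinomial, the computation of its winding number and Case 1 use nothing about the arguments of the coefficients. They remain valid for $b_j,c \in \C^*$, and they show that on a bounded component the inner term has strictly larger norm than each of the other terms. Lemma \ref{Lem:Trinomial}, on the other hand, depends on complex conjugation. So our argument does not decide for which complex coefficients a bounded component exists. When $y$ is the barycenter of $\Delta$, this is answered in \cite{TdW:Genus}; see \cite{FdW} for experimental observations in the other cases.

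\end{document}
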